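\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\X}{(X,o)}
\newcommand{\Y}{(Y,o)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{clm}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Abelian quotients of complete intersections]
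{Minimally elliptic singularities with arbitrary links as abelian
quotients of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuma proved that a rational or minimally elliptic surface
singularity whose link is a $\Q$-homology sphere is the quotient of
a complete intersection by a finite abelian group. Examples of
Neumann--Wahl and of Anderson show that the hypothesis on the link
cannot be dropped as long as one asks for a finite Galois covering
unramified off the singular point.

We remove this hypothesis by allowing the abelian group to have
positive dimension: every rational or minimally elliptic singularity
is the quotient of a reduced complete intersection by a group of
diagonal matrices. The new case is that of cusps, for which we give
an explicit system of equations. For quotient presentations
compatible with a $\C^*$-action, the statement fails for some
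singularities of geometric genus one and for some Gorenstein
singularities of geometric genus two.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\X$ denotes a germ of a normal complex surface. If its
link is a $\Q$-homology sphere, then $\X$ has a finite universal
abelian cover $\Y$. Neumann \cite{neumann} showed that $Y$ is a
Brieskorn--Pham complete intersection when $X$ is quasihomogeneous,
and Neumann and Wahl \cite{nw-splice} extended these equations to
the complete intersections of splice type. Okuma \cite{okuma} then
proved their conjecture for rational and minimally elliptic
singularities with $\Q$-homology sphere links: $Y$ is such a complete
intersection, and the Galois group acts diagonally on its
coordinates. Later work includes the End Curve Theorem
\cite{nw-end}, which characterizes the quotients obtained in this
way, and the study of the end curve condition for elliptic
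singularities by Nagy and N\'emethi \cite{nn}. All these results keep
the assumption on the link.

This assumption excludes two classes of minimally elliptic
singularities, the simple elliptic singularities and the cusps. The
first class causes no difficulty, but for the second the known
results are negative. Neumann and Wahl
\cite[Proposition 4.1]{nw-qcusp} showed that, although every cusp is
finitely covered by a hypersurface, some cusps have no abelian cover
which is a complete intersection. Anderson \cite{anderson} found a
cusp having no such Galois cover at all. Here covers are normal and
unramified off the singular point.

We show that the description of $X$ as an abelian quotient of a
complete intersection holds for every link, if the group is not
required to be finite. We call $\X$ a {\itshape diagonal quotient} of
a germ $\Y\subset(\C^N,o)$ if some algebraic group $G$ of diagonal
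matrices preserves $Y$ and satisfies
$\OO_{X,o}\cong(\OO_{Y,o})^G$. Our main result is the following (see
Theorem~\ref{t:main}).

\begin{thm}\label{t:mainintro}
Every rational or minimally elliptic singularity, with no assumption
on its link, is a diagonal quotient of a reduced complete
intersection singularity.
\end{thm}

It follows that every log canonical surface singularity is such a
quotient. For $\Q$-homology sphere links, Theorem~\ref{t:mainintro}
is contained in Okuma's theorem, which we quote. Our work concerns
cusps, for which we prove the following (see Theorem~\ref{t:cusp}).

\begin{thm}\label{t:cuspintro}
Let $\X$ be a cusp and $A$ the reduced exceptional divisor of its
minimal resolution. Let $A_0,\dots,A_{n-1}$ be the components with
$d_i:=-A\cdot A_i>0$, and assume that $n\ge3$. Then $\X$ is the
diagonal quotient of a reduced complete intersection of dimension
$n+1$ and codimension $\lfloor (n+5)/2\rfloor$ by the group
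$$
G=\{(t_0,\dots,t_{n-1})\in(\C^*)^n\mid
t_0^{d_0}\cdots t_{n-1}^{d_{n-1}}=1\}.
$$
The equations are obtained by adding higher terms to an explicit
system which depends only on $n$.
\end{thm}

Theorem~\ref{t:mainintro} covers the singularities with $p_g=0$ and
the Gorenstein singularities with $p_g=1$. For those which are
quasihomogeneous, the presentation can be chosen compatibly with the
$\C^*$-action. In this graded form neither bound on $p_g$ can be
raised (see Theorem~\ref{t:sharp}).

\begin{thm}\label{t:sharpintro}
There exist quasihomogeneous singularities with $p_g=1$, and
Gorenstein quasihomogeneous singularities with $p_g=2$, which are not
diagonal quotients of complete intersections compatibly with the
$\C^*$-action.
\end{thm}

Equations for cusps of arbitrary multiplicity, in their minimal
embeddings, were found by Stevens \cite{stevens} from degenerations
of elliptic curves; these are not complete intersections when the
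multiplicity exceeds four. We also regard a cusp as a perturbation of
the cone over a degenerate elliptic curve. A diagonal quotient lies
in an affine toric variety, and singularities given by one equation
in such a variety were studied by Tsuchihashi \cite{tsuchihashi} and
by N\'emethi and Sigurdsson \cite{ns}. Our trinomials have the shape
of cluster exchange relations, and were suggested by the description
of such relations through blowing ups of toric varieties along the
boundary (cf.\ \cite{ghk}).

In Section~\ref{s:pre} we recall some facts on cusps and define a
model of a graded ring. In Section~\ref{s:cyclic} we introduce the
equations, which we call cyclic systems. In Section~\ref{s:V} we show
that a cyclic system is a model of the cone over a cycle of rational
curves, with arbitrary degrees on the components. In
Section~\ref{s:main} we add higher terms to obtain the cusps, and
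prove the theorems above.

\section{Preliminaries}\label{s:pre}

By a {\itshape polygon} we mean a nodal projective curve which is a
cycle of $n\ge2$ smooth rational curves, or an irreducible rational
curve with one node ($n=1$). The germ $\X$ is a {\itshape cusp} if
the exceptional divisor $A$ of its minimal resolution is a polygon.
Let $A_i$, $i\in\Z/n\Z$, be the components with
$d_i=-A\cdot A_i>0$, in cyclic order. Between $A_i$ and $A_{i+1}$
lies a chain of $a_i-1$ curves of self-intersection $-2$, where
$a_i\ge1$. We call $(d_i,a_i)_{i\in\Z/n\Z}$ the {\itshape type} of
the cusp; it determines the weighted dual graph. We use the following
known facts.
\begin{enumerate}
\item A minimally elliptic singularity whose link is not a
$\Q$-homology sphere is simple elliptic or a cusp
(\cite[III]{la-me}).
\item Two cusps of the same type are isomorphic (\cite{la-taut}).
\item A cusp is a complete intersection if and only if
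$\sum d_i\le4$ (Karras; see \cite[Proposition 2.5]{nw-qcusp}).
\end{enumerate}

Let $E$ be a polygon and $L$ a line bundle of positive degree on each
component. A section of $\OO_{\PP^1}(d)$, $d\ge1$, can take arbitrary
values at two points. Hence $h^0(L)=\deg L$, a section of $L$ can
take arbitrary values at the nodes, and $L$ is globally generated if
$\deg L\ge2$. We put
$$
R(E,L)=\bigoplus_{k\in\Z}H^0(E,L^k).
$$
This ring vanishes in negative degrees, and is Cohen--Macaulay of
dimension two.

Let $S$ be a polynomial ring in $N$ variables, graded by an abelian
group $\Lambda$. We always assume that the variables are homogeneous
and that their degrees generate $\Lambda$. Then
$T=\Hom(\Lambda,\C^*)$ is a group of diagonal matrices. Fix an
element $\lambda\in\Lambda$ of infinite order, and let $G\subset T$
be its kernel. For a $\Lambda$-graded algebra $B$, the ring
$B^G=\bigoplus_{k\in\Z}B_{k\lambda}$ is $\Z$-graded. If
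$Y\subset\C^N$ is a $G$-stable subscheme through the origin, then
$(\OO_{Y,o})^G$ is the analytic local ring of $\Spec\C[Y]^G$ at the
image of the origin (cf.\ \cite{snow}). Thus we may construct
diagonal quotients algebraically.

\begin{defn}\label{d:model}
Let $R=\bigoplus_{k\ge0}R_k$ be a graded ring with $R_0=\C$. A
{\itshape model} of $R$ consists of $S,\Lambda,\lambda$ as above, a
regular sequence $f_1,\dots,f_c\in S$ of homogeneous polynomials
without constant terms, and an isomorphism of $\Z$-graded rings
$$
\bigl(S/(f_1,\dots,f_c)\bigr)^G\cong R.
$$
The model is {\itshape reduced} if $S/(f_1,\dots,f_c)$ is reduced.
\end{defn}

The existence of a model is what is meant in
Theorem~\ref{t:sharpintro} by a presentation compatible with the
$\C^*$-action.

Given a model of $R(E,L)$, the curve $E$ is a closed subscheme of
$\mathbf P=\Proj\bigoplus_{k\ge0}S_{k\lambda}$. Let $\pi$ denote the
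quotient map to $\mathbf P$ from the open subset of $\C^N$ where some
element of $\bigcup_{k>0}S_{k\lambda}$ is nonzero. The next condition
will allow us to smooth the nodes of $E$ independently.

\begin{cond}\label{c:node}
For each node $P$ of $E$ there are an index $i(P)$ and a polynomial
$\psi_P$ of degree $\deg f_{i(P)}+\lambda$, without constant term,
such that the following hold.
\begin{enumerate}
\item $\pi$ is a principal $T$-bundle over a neighborhood of $P$.
\item The differential of $f_{i(P)}$ vanishes at the points of
$\pi^{-1}(P)$.
\item $\psi_P$ is nonzero on $\pi^{-1}(P)$, and vanishes on
$\pi^{-1}(P')$ for every other node $P'$ with $i(P')=i(P)$.
\end{enumerate}
\end{cond}

\section{Cyclic systems}\label{s:cyclic}

Fix $n\ge3$, and write $n=2p+1$ or $n=2p+2$. Let $S$ be the
polynomial ring in the variables
$$
x_0,\dots,x_{p+1},\qquad y,\ y',\qquad w,\ w',\qquad
e_j,\ e_j'\quad(1\le j\le p),
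$$
where for odd $n$ the variable $x_{p+1}$ is omitted and is read as
$1$ in all formulas. Thus $N=n+p+4$. Put $\bar x_i=x_i$ for $i\le p$
and $\bar x_{p+1}=x_{p+1}w'$. Put $\epsilon_j=1$ for $j<p$ and
$\epsilon_p=2$. We define monomials
\begin{gather*}
U_j=x_0\prod_{1\le i<j}x_i^{j-i},\qquad
V_j=\bar x_{p+1}\prod_{j<i\le p}x_i^{i-j}\qquad(1\le j\le p),\\
W=y\prod_{j=1}^pe_j^{\epsilon_j},\qquad
W'=y'\prod_{j=1}^p(e_j')^{\epsilon_j}.
\end{gather*}

\begin{defn}
The {\itshape cyclic system} of length $n$ consists of the $p+3$
polynomials
\begin{align*}
g_j&=e_je_j'-U_j-V_j\quad(1\le j\le p), & z&=x_1\cdots x_p,\\
g&=ww'-W-W', & h&=x_0x_{p+1}yy'.
\end{align*}
We denote by $Y_0\subset\C^N$ the subscheme which they define.
\end{defn}

\begin{lem}\label{l:ci}
The cyclic system is a regular sequence, and $Y_0$ is reduced.
\end{lem}
\begin{proof}
Take a lexicographic order in which $w>e_1>\dots>e_p$ are the largest
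variables. The leading monomials are $e_je_j'$, $ww'$, $z$ and $h$.
They are pairwise coprime, so the system is a Gr\"obner basis and a
regular sequence. They are squarefree, so the ideal is radical.
\end{proof}

Let $\M$ be the group of Laurent monomials generated by $z$ and
$$
\alpha_j=\frac{U_j}{e_je_j'},\qquad \beta_j=\frac{V_j}{e_je_j'},
\qquad \gamma=\frac{W}{ww'},\qquad \gamma'=\frac{W'}{ww'}.
$$
We grade $S$ by the quotient $\Lambda$ of the group of all Laurent
monomials by $\M$. Then the cyclic system is homogeneous, and
$\deg z=0$.

The variables $e_j$, $e_j'$, $w$, together with $w'$ if $n$ is even,
are called {\itshape outer}; there are $n$ of them. Let
$\Omega\subset\C^N$ be the affine subspace on which all outer
variables equal $1$. Its coordinates are
$\bar x_0,\dots,\bar x_{p+1},y,y'$.

\begin{lem}\label{l:free}
The degrees of the outer variables form a basis of $\Lambda$.
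\end{lem}
\begin{proof}
We have to show that restriction to $\Omega$ maps $\M$ isomorphically
onto the group $\Z^{p+4}$ of Laurent monomials on $\Omega$. The image
contains $V_p,\dots,V_1$, hence $\bar x_{p+1},\dots,\bar x_2$. Using
$z$, $\alpha_1$, $\gamma$ and $\gamma'$, we see that it also contains
$x_1,x_0,y,y'$. Since
$\alpha_{j+1}/\beta_{j+1}=z\alpha_j/\beta_j$, the group $\M$ is
generated by $p+4$ elements. So this surjection is an isomorphism.
\end{proof}

Now let $d_0,\dots,d_{n-1}$ be positive integers. We write
$d_j'=d_{n-j}$ for $1\le j\le p$, and put $\delta=d_{p+1}$ if $n$ is
even and $\delta=0$ if $n$ is odd. Let
$$
\mu=w^{d_0}(w')^{\delta}\prod_{j=1}^pe_j^{d_j}(e_j')^{d_j'},
\qquad\lambda=\deg\mu.
$$
By Lemma~\ref{l:free}, we have $T=(\C^*)^n$, the group $G$ is the one
in Theorem~\ref{t:cuspintro}, and the action gives an isomorphism
\begin{equation}\label{eq:slice}
T\times\Omega\cong\{\mu\ne0\}.
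\end{equation}

Every monomial $m\in S$ of degree $k\lambda$ is a product of $\mu^k$,
a power of $z$, and
$\gamma^b(\gamma')^{b'}\prod_j\alpha_j^{r_j}\beta_j^{t_j}$ with
integer exponents. Let $v_i$ be the exponent of $x_i$ in $m$ for
$1\le i\le p$, and put
$$
l_j=r_j+t_j,\qquad
s_i=\sum_{j\le i}t_j-\sum_{j>i}r_j\quad(0\le i\le p).
$$
From the definitions we obtain
\begin{equation}\label{eq:slope}
s_j-s_{j-1}=l_j\quad(1\le j\le p),\qquad
v_{i+1}-v_i=s_i\quad(1\le i<p),
\end{equation}
and the other exponents in $m$ are as follows:
\begin{equation}\label{eq:exp}
\begin{aligned}
x_0&:\ -s_0, &\qquad x_{p+1}&:\ s_p\quad(n\text{ even}),\\
y&:\ b, & y'&:\ b',\\
e_j&:\ kd_j+\epsilon_jb-l_j, & e_j'&:\ kd_j'+\epsilon_jb'-l_j,\\
w&:\ kd_0-b-b', & w'&:\ k\delta+s_p-b-b'.
\end{aligned}
\end{equation}

\begin{lem}\label{l:zero}
We have $S_0=\C[z]$, and $S_{k\lambda}=0$ for $k<0$.
\end{lem}
\begin{proof}
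Let $m$ be as above with $k\le0$. The exponents of $y,y',w$ are
nonnegative, so $k=b=b'=0$. Then $l_j\le0$ for all $j$, and
$s_0\le0\le s_p$. By \eqref{eq:slope}, all $l_j$ and $s_i$ are zero
and the $v_i$ are equal.
\end{proof}

\begin{lem}\label{l:polygon}
The scheme $E^\circ=Y_0\cap\Omega$ is a reduced union of $n$ affine
lines forming a cycle.
\end{lem}
\begin{proof}
It is reduced by Lemma~\ref{l:ci} and \eqref{eq:slice}. On $\Omega$
the equations are
$$
U_j+V_j=1\quad(1\le j\le p),\qquad z=0,\qquad y+y'=w',\qquad h=0,
$$
where $w'=1$ if $n$ is even. Suppose $x_j=0$ with $1\le j\le p$. Then
$(U_i,V_i)$ equals $(1,0)$ for $i<j$ and $(0,1)$ for $i>j$. Solving
successively, we obtain the line
$$
C_j:\quad x_j=0,\quad\bar x_{j-1}+\bar x_{j+1}=1,\quad
\bar x_i=1\ \ (|i-j|\ge2)
$$
in the space with coordinates $\bar x_i$. On $C_j$ we have
$V_j=\bar x_{j+1}$. The lines $C_1,\dots,C_p$ form a chain. On this
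chain $x_0$ vanishes only at one smooth point, lying on $C_1$, and
$\bar x_{p+1}$ only at one smooth point, lying on $C_p$.

By the last two equations, $E^\circ$ consists of the following lines.
Over $C_j$ there are the line $E_j$ given by $(y,y')=(0,w')$ and the
line $E_j'=E_{n-j}$ given by $(y,y')=(w',0)$. Over the zero of $x_0$
there is a line $E_0$ joining $E_1$ and $E_1'$. If $n$ is even, there
is a line $E_{p+1}$ over the zero of $x_{p+1}$, joining $E_p$ and
$E_p'$. If $n$ is odd, $E_p$ and $E_p'$ meet at the point
$y=y'=w'=0$.
\end{proof}

Let $E$ be the polygon obtained from $E^\circ$ by adding a smooth
point $Q_i$ at infinity to each line $E_i$, and let
$L=\OO_E(\sum d_iQ_i)$.

\section{Varieties defined by cyclic systems}\label{s:V}

We keep the notation of Section~\ref{s:cyclic}. The purpose of this
section is to prove the following.

\begin{thm}\label{t:model}
Assume that $d_0\ge d_i$ for all $i$. Then the cyclic system is a
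reduced model of $R(E,L)$, and it satisfies Condition~\ref{c:node}.
\end{thm}

We assume $d_0=\max d_i$ for the rest of the section.

\begin{lem}\label{l:surj}
For each $k\ge1$, restriction to $E^\circ$ maps $S_{k\lambda}$ onto
$H^0(E,L^k)$.
\end{lem}
\begin{proof}
The cyclic system does not depend on the $d_i$. Replacing $d_i$ by
$kd_i$, we may therefore assume $k=1$.

Let $m$ be a monomial of degree $\lambda$. On $\Omega$ we have
$$
m=x_0^{-s_0}x_1^{v_1}\cdots x_p^{v_p}\,\bar x_{p+1}^{s_p}
(y/w')^b(y'/w')^{b'}.
$$
If $m$ is nonzero on $E_j$, $1\le j\le p$, then $v_j=b=0$, and $m$
restricts to $\bar x_{j-1}^{-s_{j-1}}\bar x_{j+1}^{s_j}$. This
polynomial has degree $l_j$, and $l_j\le d_j$ by \eqref{eq:exp}. The
same argument applies to $E_j'$. On $E_0$ the degree is at most
$b+b'\le d_0$. If $n$ is even and $m$ is nonzero on $E_{p+1}$, then
$s_p=0$ and the degree is $b+b'\le\delta$. Hence $m$ defines a
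section of $L$.

Consider the following elements $\chi$ of $\M$:
\begin{enumerate}
\item[(a)] $(\beta_j\gamma')^\nu$ for $1\le\nu\le d_j$, and
$(\beta_j\gamma)^\nu$ for $1\le\nu\le d_j'$, where $1\le j\le p$;
\item[(b)] $\gamma^\nu$ for $0\le\nu\le\delta$;
\item[(c)] $\beta_p^\nu\,\gamma^{\lceil\nu/2\rceil}
(\gamma')^{\lfloor\nu/2\rfloor}$ for $2\le\nu\le d_0$.
\end{enumerate}
By \eqref{eq:exp}, $\mu\chi\in S$ in each case. Here we use the
maximality of $d_0$ for the exponent of $w$ in (a) and (b), and
$\epsilon_p=2$ for the exponents of $e_p,e_p'$ in (c).

On $E$, the function $(\beta_j\gamma')^\nu$ has a pole of order $\nu$
at $Q_j$, and no other pole except at $Q_0$. The same holds for
$(\beta_j\gamma)^\nu$ and $Q_{n-j}$, and for the functions (b) with
$\nu\ge1$ and $Q_{p+1}$. A function (c) vanishes off $E_0$ and has a
pole of order $\nu$ at $Q_0$. Looking first at the points
$Q_i\ne Q_0$ and then at $Q_0$, we see that all the listed functions
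are linearly independent. Their number is
$$
\sum_{j=1}^p(d_j+d_j')+(\delta+1)+(d_0-1)=\deg L=h^0(L),
$$
so they form a basis.
\end{proof}

The variety $Y_0$ may have components which do not meet $\Omega$. The
next lemma shows that they contribute nothing to the quotient.

\begin{lem}\label{l:inj}
Let $Z$ be an irreducible component of $Y_0$ on which $\mu$ vanishes.
Then every element of $S_{k\lambda}$, $k\ge1$, vanishes on $Z$.
\end{lem}
\begin{proof}
Again we may assume $k=1$. Suppose that a monomial $m$ of degree
$\lambda$ does not vanish on $Z$. In this proof, equalities between
polynomials are taken in the domain $\C[Z]$. A variable which is zero
must have exponent zero in $m$. In particular,
\begin{equation}\label{eq:e}
e_j=0\ \Longrightarrow\ l_j>\epsilon_jb\ge0,\qquad
e_j'=0\ \Longrightarrow\ l_j>\epsilon_jb'\ge0.
\end{equation}

\begin{clm}\label{clm:1}
There is no $j$ with $U_j=V_j=0$.
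\end{clm}

Suppose that the set $J$ of such $j$ is nonempty. Let $i$ and $i'$ be
the smallest and the largest index for which $\bar x_i=0$ and
$\bar x_{i'}=0$. Then $J=\{i+1,\dots,i'-1\}$. For $j\in J$ we have
$e_je_j'=0$, so $l_j>0$. Since $x_i$ has exponent zero,
\eqref{eq:slope} and \eqref{eq:exp} give $s_i\ge0$. Therefore
$$
s_{i'-1}\ge\sum_{j\in J}l_j>0.
$$
If $i'\le p$, then $s_{i'-1}=-v_{i'-1}\le0$, which is impossible.
Hence $i'=p+1$, $p\in J$ and $s_p>0$. It follows that $x_{p+1}\ne0$,
and so $w'=0$. The exponent of $w'$ gives
\begin{equation}\label{eq:big}
b+b'=\delta+s_p\ge\sum_{j\in J}l_j>0.
\end{equation}
From $W+W'=ww'=0$ and $e_pe_p'=0$ we get $W=W'=0$. All the $V_j$ are
zero, so $e_je_j'=0$ only for $j\in J$.

If $y=0$, then $b=0$ and $b'>0$. Thus $y'\ne0$, and $e_j'=0$ for some
$j\in J$. Then $l_j>b+b'$ by \eqref{eq:e}, contradicting
\eqref{eq:big}. The case $y'=0$ is symmetric, so $yy'\ne0$. If
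$e_p=e_p'=0$, then $l_p>2\max\{b,b'\}\ge b+b'$. Otherwise we may
assume that $e_p=0$ and $e_p'\ne0$. Since $W'=0$, we have $e_j'=0$
for some $j\in J$ different from $p$, and $l_p+l_j>b+b'$. Both
alternatives contradict \eqref{eq:big}. This proves
Claim~\ref{clm:1}.

Consequently, if $e_je_j'=0$, then $U_j=-V_j\ne0$. In that case
$\bar x_i\ne0$ for all $i\ne j$, and $x_j=0$ because $z=0$. In
particular there is at most one such $j$.

\begin{clm}\label{clm:2}
$W$ and $W'$ are not both zero.
\end{clm}

Suppose that they are, so that $ww'=0$. If $e_je_j'\ne0$ for all $j$,
then $y=y'=0$ and $b=b'=0$. The exponent of $w$ is then positive, and
so is that of $w'$ when $n$ is even. Thus no outer variable is zero,
contrary to $\mu=0$. Hence $e_je_j'=0$ for exactly one $j$, and
$x_0x_{p+1}w'\ne0$. It follows that $w=0$ and $b+b'=d_0$. Since
$h=0$, we may assume by symmetry that $y'=0$. Then $b'=0$ and
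$b=d_0$, so $y\ne0$ and $e_j=0$. By \eqref{eq:e} we have
$l_j>d_0\ge d_j'$, and the exponent of $e_j'$ is negative. This
proves Claim~\ref{clm:2}.

Now $Z$ lies in a coordinate subspace of codimension three, defined
by a factor of $z$, a factor of $h$ and an outer variable. We choose
$p+1$ further variables, all nonzero on $Z$, as follows.
\begin{itemize}
\item If $e_je_j'\ne0$ for all $j$, then $ww'=0$, and $W=-W'\ne0$ by
Claim~\ref{clm:2}. We choose $e_1,\dots,e_p,y$.
\item If $e_je_j'=0$, then $U_j\ne0$. By Claim~\ref{clm:2} exactly
one of $W,W'$ is zero, so $ww'\ne0$. We choose $x_0$, $w$ and the
$e_i$ with $i\ne j$.
\end{itemize}
The Jacobian determinant of $g_1,\dots,g_p,g$ with respect to these
variables is, up to sign,
$$
\frac Wy\prod_ie_i'\qquad\text{or}\qquad
\frac{U_j}{x_0}\,w'\prod_{i\ne j}e_i',
$$
respectively. It is nonzero on $Z$. Hence $Z$ has codimension at
least $p+4$ in $\C^N$. This is impossible, since $Y_0$ is defined by
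$p+3$ equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:model}]
By Lemmas~\ref{l:zero} and \ref{l:surj}, restriction to $E^\circ$
gives a surjection $\C[Y_0]^G\to R(E,L)$ which is bijective in
degrees $\le0$. A homogeneous element of positive degree in the
kernel vanishes on $Y_0\cap\{\mu\ne0\}$ by \eqref{eq:slice}, and on
the remaining components of $Y_0$ by Lemma~\ref{l:inj}. By
Lemma~\ref{l:ci} it is zero, and we have a reduced model.

We verify Condition~\ref{c:node}. All nodes lie in $E^\circ$, so (1)
follows from \eqref{eq:slice}. At the nodes $E_j\cap E_{j+1}$ and
$E_j'\cap E_{j+1}'$, $1\le j<p$, two factors of $z$ vanish. To such a
node $P$ we assign the equation $z$. Since $\deg z=0$, we can take
for $\psi_P$ a lift of a section of $L$ which is nonzero at $P$ and
zero at the other nodes.

At each of the remaining nodes two factors of $h$ vanish, and we
assign the equation $h$. Consider the monomials
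$$
H=\frac{y'we_p'\,\mu}{e_1\cdots e_p},\qquad
H'=\frac{ywe_p\,\mu}{e_1'\cdots e_p'}
$$
of $S$. We have $x_0H=h\mu/(\beta_p\gamma)$,
$x_0H'=h\mu/(\beta_p\gamma')$ and $\deg x_0=\deg V_1$. Hence $V_1H$,
$V_1H'$, $x_0H$ and $x_0H'$ have degree $\deg h+\lambda$. On $\Omega$
they restrict to $V_1y'$, $V_1y$, $x_0y'$ and $x_0y$. The first two
serve as $\psi_P$ for $E_0\cap E_1$ and $E_0\cap E_1'$. If $n$ is
even, the last two serve for $E_p\cap E_{p+1}$ and
$E_p'\cap E_{p+1}$. If $n$ is odd, we take for $P=E_p\cap E_p'$ the
monomial
$$
\psi_P=\frac{h\mu\,\alpha_p}{\beta_p^2\gamma\gamma'}
=\frac{x_0U_pw^2\mu}{\prod_je_je_j'}.
$$
It restricts to $x_0U_p$, which is $1$ at $P$ and zero on $E_0$.
\end{proof}

\section{The main results}\label{s:main}

We first show how to pass from the cone over a polygon to a cusp. Let
$E$ be a polygon with components $E_i$, $i\in\Z/n\Z$, and let $L$
have degree $d_i\ge1$ on $E_i$, with $\deg L\ge2$. Let positive
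integers $a_i$ be given. We write $a_P=a_i$ for the node $P$ between
$E_i$ and $E_{i+1}$, and put $a=\max a_i$.

\begin{prop}\label{p:higher}
Let $f_1,\dots,f_c$ be a reduced model of $R(E,L)$ satisfying
Condition~\ref{c:node}. Then there exist $f_{ik}\in S$ of degree
$\deg f_i+k\lambda$, $1\le k\le a$, such that the polynomials
$f_i+\sum_kf_{ik}$ define a reduced complete intersection $\Y$ of
codimension $c$ whose quotient by $G$ is the cusp of type
$(d_i,a_i)$.
\end{prop}
\begin{proof}
At first let the $f_{ik}$ be arbitrary polynomials of the given
degrees without constant terms. Adjoin a variable $u$ of degree
$-\lambda$, and put
$$
F_i=f_i+\sum_ku^kf_{ik},\qquad \B=S[u]/(F_1,\dots,F_c),\qquad
\RR=\B^G=\bigoplus_{k\in\Z}\RR_k.
$$
Let $Y$ be the fiber $u=1$ of $\Spec\B$.

At each point of $\Spec\B$ with $u=0$, the sequence $u,F_1,\dots,F_c$
is regular with reduced quotient. Hence $u$ is a nonzerodivisor on
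$\B$, and $\Spec\B$ is reduced of codimension $c$ at these points.
The latter property is open and $T$-invariant. So it holds at
$(0,1)$, whose orbit has $(0,0)$ in its closure. Since the action map
$T\times Y\to\Spec\B[u^{-1}]$ is smooth and surjective, $\Y$ is a
reduced complete intersection of codimension $c$.

We have $\RR/u\RR=R(E,L)$. Thus $u\colon\RR_{k+1}\to\RR_k$ is
bijective for $k<0$, and
$$
\C[Y]^G=\RR/(u-1)\cong\RR_0.
$$
Let $X=\Spec\RR_0$. The ideals $I_k=u^k\RR_k$, $k\ge0$, form a
filtration of $\RR_0$ with finitely generated Rees algebra and with
associated graded ring $R(E,L)$. Here $I_1$ is the maximal ideal of
the image $o$ of the origin. Therefore $\X$ is Cohen--Macaulay of
dimension two.

Let $\bar X=\Proj\bigoplus_{k\ge0}\RR_k$. The morphism $\bar X\to X$
is projective, and is an isomorphism off $o$ because
$I_k\supset I_1^k$. The subscheme $u=0$ of $\bar X$ is $E$, and it
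lies over $o$. At any other point of $\bar X$ some element of $I_k$,
$k>0$, is nonzero. So the fiber over $o$ is supported on $E$. Since
$L$ is globally generated, the charts $\{s\ne0\}$, $s\in\RR_1$, cover
$E$. In such a chart $E$ is defined by the nonzerodivisor $us$. Hence
$E$ is a Cartier divisor with $\OO_E(-E)\cong L$. In particular
$\bar X$ is smooth at the smooth points of $E$.

Let $P$ be a node. By Condition~\ref{c:node}~(1), we can choose a
holomorphic section of $\pi$ over a neighborhood $\Omega_P$ of $P$,
which is smooth of dimension $c+1$. Near $P$, the space $\bar X$ is
defined by the $F_i$ in $\Omega_P\times\C$. The curve $E$ has
embedding dimension two at $P$, and $df_{i(P)}(P)=0$. Thus the other
$c-1$ equations define a family of smooth surfaces with parameter
$u$. On the surface $u=0$, the function $F_{i(P)}$ has a nondegenerate
critical point at $P$. By the Morse lemma with a parameter, $\bar X$
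has a local equation
\begin{equation}\label{eq:morse}
\xi\eta+\varphi_P(u)=0,
\end{equation}
where $\varphi_P(u)$ is the critical value of $F_{i(P)}$ on the
surface with parameter $u$.

Suppose that we add a term $u^k\theta_i$, $k\ge1$, to each $F_i$. The
critical point moves by $O(u^k)$ in $\Omega_P$. At this point the
differential of $F_{i(P)}$ along $\Omega_P$ is $O(u)$. Hence
$\varphi_P$ changes by
$$
\theta_{i(P)}(P)\,u^k+O(u^{k+1}).
$$
Choose $s_P\in S_\lambda$ which is nonzero at $P$. By
Condition~\ref{c:node}~(3), adding a constant multiple of
$\psi_Ps_P^{k-1}$ to $f_{i(P)k}$ changes the coefficient of $u^k$ in
$\varphi_P$ by any amount we wish. It does not change the lower
coefficients of $\varphi_P$, nor any other $\varphi_{P'}$ modulo
$u^{k+1}$. Doing this for $k=1,\dots,a$ in turn, we can arrange that
$$
\varphi_P(u)\equiv u^{a_P}\pmod{u^{a+1}}\qquad\text{for all }P.
$$

With this choice $\bar X$ has a singularity of type $A_{a_P-1}$ at
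$P$, or a smooth point if $a_P=1$. So $\X$ is an isolated
singularity, and it is normal since it is Cohen--Macaulay. On the
minimal resolution of \eqref{eq:morse}, the divisor of $u$ is
reduced. It consists of the two branches of $E$ joined by a chain of
$a_P-1$ curves of self-intersection $-2$. Thus $X$ has a resolution
whose reduced exceptional divisor $A$ is a polygon, equal to the
pullback of $E$. By the projection formula, the strict transform
$A_i$ of $E_i$ satisfies $A\cdot A_i=-d_i$. This resolution has no
smooth rational $(-1)$-curve, so $\X$ is a cusp of type $(d_i,a_i)$.
\end{proof}

For polygons with at most two components, one equation is enough.

\begin{lem}\label{l:small}
Let $n\le2$, and let $d_i$ be positive integers with $\sum d_i\ge5$.
Then there is a pair $(E,L)$ with degrees $d_i$ such that $R(E,L)$
has a reduced model with $c=1$ satisfying Condition~\ref{c:node}.
\end{lem}
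\begin{proof}
Take a plane cubic which is irreducible with a node if $n=1$, and is
a transversal union of a conic and a line if $n=2$. Blow up two of
its smooth points $p_1,p_2$. We obtain a toric del Pezzo surface
$\Sigma$, on which the strict transform $E$ of the cubic is
anticanonical. Let $\ell$ be the class of a line, and $\ell_i$ that of
the strict transform of a general line through $p_i$. We choose a nef
and big class $D$ with the required degrees as follows.
\begin{enumerate}
\item If $n=1$, write $d_0=3m+2m_1$ with $m\in\{1,2\}$ and $m_1\ge0$.
Put $D=m\ell+m_1\ell_1$.
\item If $n=2$ and $d_0=d_1$, take both points on the conic. Put
$D=\ell_1+(d_0-1)\ell_2$.
\item If $n=2$ and $d_0>d_1$, take $p_1$ on the line and $p_2$ on the
conic. The degrees of $\ell,\ell_1,\ell_2$ on the conic and the line
are $(2,1)$, $(2,0)$, $(1,1)$. Write $d_0-d_1=m+2m_1$ with
$m\in\{0,1\}$, and put $D=m\ell+m_1\ell_1+(d_1-m)\ell_2$.
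\end{enumerate}
The curves orthogonal to $D$ are disjoint $(-1)$-curves, each meeting
$E$ transversally at one point. Contracting them does not change $E$.
So we may assume that $D$ is ample on a smooth toric surface
$\Sigma$.

Let $S$ be the Cox ring of $\Sigma$ (see \cite{cox}), let
$\Lambda=\Pic\Sigma$ and $\lambda=D$, and let $f_1$ be the equation
of $E$. Put $L=\OO_E(D)$. Since $H^1(K_\Sigma+kD)=0$ for $k\ge0$, we
have a reduced model of $R(E,L)$. Here $\mathbf P=\Sigma$, so (1) and
(2) of Condition~\ref{c:node} hold. Since $H^1(D)=0$, every section
of $\OO_E(E+D)$ lifts to $\Sigma$. This bundle has positive degree on
each component, which gives (3).
\end{proof}

\begin{thm}\label{t:cusp}
Every cusp is a diagonal quotient of a reduced complete intersection
$\Y$. If its type is $(d_i,a_i)_{i\in\Z/n\Z}$ with $n\ge3$, then we
can take $G=\{\prod t_i^{d_i}=1\}\subset(\C^*)^n$, and define $Y$ in
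$\C^{n+p+4}$ by
$$
g_1=\dots=g_p=g=0,\qquad z+\sum_{k=1}^az_k=0,\qquad
h+\sum_{k=1}^ah_k=0,
$$
for suitable $z_k\in S_{k\lambda}$ and $h_k\in S_{\deg h+k\lambda}$.
\end{thm}
\begin{proof}
If $n\ge3$, rotate the indices so that $d_0$ is maximal, and apply
Theorem~\ref{t:model} and Proposition~\ref{p:higher}. Only the
equations $f_{i(P)}$ need to be changed in the proof of that
proposition. If $n\le2$ and $\sum d_i\ge5$, use Lemma~\ref{l:small}
in place of Theorem~\ref{t:model}. In both cases we obtain the given
cusp, since a cusp is determined by its type. If $\sum d_i\le4$, the
cusp is itself a complete intersection.
\end{proof}

\begin{thm}\label{t:main}
If $\X$ is rational or minimally elliptic, then it is a diagonal
quotient of a reduced complete intersection.
\end{thm}
\begin{proof}
Suppose that the link is a $\Q$-homology sphere, as is always the
case for a rational singularity. By \cite[\S5]{okuma}, the universal
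abelian cover is an isolated complete intersection on whose
coordinates the Galois group acts diagonally.

Otherwise $\X$ is a cusp or simple elliptic. Cusps are covered by
Theorem~\ref{t:cusp}. A simple elliptic singularity is the vertex of
$\Spec\bigoplus_kH^0(C,L^k)$ for a smooth curve $C$ of genus one and
a line bundle $L$ of degree $d>0$ (\cite{saito}). Write
$L=\OO_C(dP)$. The ring $\bigoplus_kH^0(\OO_C(kP))$ is the
hypersurface ring given by a Weierstrass equation, with weights
$1,2,3$. Taking invariants under the $d$-th roots of unity gives $X$.
\end{proof}

A log canonical surface singularity is rational, simple elliptic or a
cusp (cf.\ \cite[\S4.1]{km}). Thus we have the following.

\begin{cor}
Every log canonical normal surface singularity is a diagonal quotient
of a reduced complete intersection.
\end{cor}

\begin{rem}
The complete intersection $Y$ need not be irreducible, in contrast to
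a universal abelian cover. We do not know whether $Y$ can be chosen
normal for every cusp. Nor do we know whether $G$ can be chosen
finite if ramification along curves is allowed; the examples in
\cite{nw-qcusp} and \cite{anderson} exclude only coverings unramified
off $o$.
\end{rem}

We now turn to quasihomogeneous singularities, with effective
$\C^*$-actions. The graded ring of a rational or minimally elliptic
one has a model. This follows from \cite{neumann} if the link is a
$\Q$-homology sphere, and from the proof above in the simple elliptic
case. We show that this fails for the next values of $p_g$.

Fix distinct primes $q_1,\dots,q_{11}$ and $m\in\{1,2\}$. For a point
$\xi=(C;P_1,\dots,P_{11})$ of the moduli space $M_{1,11}$ of pointed
smooth curves of genus one, put
$$
D=\sum_{i=1}^{11}\Bigl(m-\frac1{q_i}\Bigr)P_i,\qquad
R(\xi)=\bigoplus_{k\ge0}H^0(C,\lfloor kD\rfloor).
$$
By \cite{pinkham}, $\Spec R(\xi)$ is a normal surface with
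$p_g=\sum_{k\ge0}h^1(\lfloor kD\rfloor)$. The orbits of $\C^*$
outside the vertex are parametrized by $C$. The isotropy group has
order $q_i$ over $P_i$ and is trivial elsewhere. In particular the
graded ring $R(\xi)$ determines $\xi$. If $m=2$, then $p_g=1$. If
$m=1$, then $p_g=2$, and $R(\xi)$ is Gorenstein by the criterion of
\cite{watanabe}, because $K_C+\sum(1-1/q_i)P_i-D$ is principal.

\begin{thm}\label{t:sharp}
For $\xi$ outside a countable union of proper closed subvarieties of
$M_{1,11}$, the ring $R(\xi)$ has no model.
\end{thm}
\begin{proof}
Fix $S$, its grading by $\Lambda$, the element $\lambda$, the number
$c$, the degrees of $f_1,\dots,f_c$ in $\Lambda$, and a bound on their
total degrees. There are countably many such choices. The tuples
$f=(f_1,\dots,f_c)$ with these degrees and without constant terms form
a finite-dimensional vector space $\F$. Let $\F'\subset\F$ be the set
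of those $f$ which are models of $R(\xi)$ for some $\xi=\xi(f)$.

We claim that each $f\in\F'$ has a Zariski neighborhood $U\subset\F$
with a morphism $U\to M_{1,11}$ sending every $f'\in U\cap\F'$ to
$\xi(f')$. This suffices. Indeed, finitely many such $U$ cover $\F'$.
None of them dominates $M_{1,11}$, because this space has Kodaira
dimension zero (\cite[Theorem 3]{bf}) and so is not unirational.

Let $\B$ be the quotient of $\C[\F]\otimes S$ by the universal tuple,
and let $\RR=\B^G$. Taking invariants commutes with passing to fibers
over $\F$. The origin of $\C^N$ gives a section $\sigma$ of
$\Spec\RR_0\to\F$. The fiber of this morphism over $f$ is a reduced
point. Hence the morphism is unramified at $\sigma(f)$, and $\sigma$
is an open immersion near $f$. Since $f$ is a regular sequence,
$\Spec\B$ is flat over $\F$ at all points above $f$. The nonflat
locus is closed and $T$-stable, so its image in $\Spec\RR_0$ is closed
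and misses $\sigma(f)$.

Restricting $\RR$ to $\sigma(U)$ for a small affine neighborhood $U$
of $f$, we obtain a flat, finitely generated graded $\C[U]$-algebra
$\RR'$ with $\RR_0'=\C[U]$. Its fiber at each $f'\in U\cap\F'$ is
$R(\xi(f'))$. The graded pieces of $\RR'$ are finite $\C[U]$-modules.
After shrinking $U$, the finitely many generators of negative degree
are therefore zero.

Let $\mathcal X$ be the complement of the vertex section in
$\Spec\RR'$, and let $\mathcal C=\mathcal X/\C^*=\Proj\RR'$. Since
$\mathcal C$ is proper over $U$, every closed $\C^*$-stable subset of
$\mathcal X$ has closed image in $U$. Shrinking $U$, we may thus
assume that $\mathcal X\to U$ is smooth. Then $\mathcal C\to U$ is
flat and proper with normal fibers, and so is a family of smooth
curves of genus one. The fixed locus in $\mathcal X$ of the subgroup
of order $q_i$ of $\C^*$ is smooth over $U$. Its quotient by $\C^*$ is
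a closed subscheme of $\mathcal C$, flat over $U$, whose fiber at $f$
is the reduced point $P_i$. Hence it is a section of
$\mathcal C\to U$. These eleven sections are disjoint near $f$, and
they define the required morphism.
\end{proof}

This proves Theorem~\ref{t:sharpintro}. The argument uses the grading,
and we do not know whether these singularities are diagonal quotients
of complete intersections in some way which ignores the
$\C^*$-action.

\end{document}
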